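\documentclass[10pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}{Example}
\numberwithin{equation}{section}
\newcommand\mo{\mathcal O}
\newcommand\mn{\mathcal N}
\newcommand\mi{\mathcal I}
\newcommand\mj{\mathcal J}
\newcommand\me{\mathcal E}
\newcommand\mt{\Theta}
\newcommand\CC{\mathbb C}
\newcommand\PP{\mathbb P}
\newcommand\lra{\longrightarrow}
\newcommand\hlog{H^{1}(\Theta_{\tilde Y}(\log D^{\ast}))}
\newcommand\ieq{\mathrm I_{\mathrm{eq}}}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\mult}{mult}

\begin{document}
\title[Deformations of double covers]
{A short proof of the Cynk--van Straten theorem on deformations of
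double covers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

This note gives a short proof of the theorem of Cynk and van Straten
\cite{CvS} that describes deformations of a resolved double cover in
terms of its singular branch divisor. The theorem was devised to
compute Hodge numbers of double octic Calabi--Yau threefolds, and it
serves this purpose in their classification (\cite{CK}). We quote
\cite{CvS} with the numbering of its arXiv version.

Consider a double cover of a smooth complex variety $Y$ with branch
divisor $D$. To resolve it, one blows up smooth centers $C_i$ and
subtracts multiples $m_iE_i$ of the exceptional divisors from the
pull--back of $D$, until a smooth divisor $D^\ast\subset\tilde Y$ is
reached. The deformations of the resolved cover that remain double
covers form the space $\hlog$. The main theorem \cite[Thm.~4.1]{CvS}
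identifies this space with the space of \emph{equisingular}
deformations of $D\subset Y$, that is, deformations with a
simultaneous resolution. We prove it for arbitrary $Y$, $C_i$ and
$m_i$ as Theorem~\ref{main}.

The original argument computes the cohomology of $\mt_{\tilde Y}$ by
the Leray spectral sequence. It splits both $H^1\mt_{\tilde Y}$ and
$\hlog$ into a cokernel and the kernel of an obstruction map,
interprets each piece, and puts the pieces together again. We keep
only the local input of that computation (Lemma~\ref{local}) and
replace the rest by one observation: \emph{the deformations before and
after a blow--up are glued from the same vector fields and the same
rational functions}. The proof is contained in
Sections~\ref{sec:id}--\ref{sec:ed}.

Two points in the statements of \cite{CvS} need care. First, the
deformed centers have to be counted as part of an equisingular
deformation, as they are in the derivation given there. If one only
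asks that they exist, as the wording of the theorem suggests, the
assertion fails for a plane sextic with a cusp
(Example~\ref{ex:cusp}). Second, the formulas deduced from the theorem
for rigid $Y$ and for $\PP^N$ (\cite[Thms.~4.4, 4.5]{CvS}) are false in
the generality stated (Examples~\ref{ex:cusp} and~\ref{ex:triple}).
In Section~\ref{sec:ideal} we give a formula that holds for every
resolution (Theorem~\ref{rigid}). Under a non--degeneracy condition on
the centers we also show that they may be forgotten, and we obtain the
formula $(\ieq/\mathrm J_F)_d$ with a corrected ideal $\ieq$
(Theorem~\ref{ideal}). We do not discuss transverse deformations or
the special form of the ideal for arrangements
(\cite[Lem.~4.6]{CvS}).

The notion of equisingularity used here goes back to Wahl \cite{Wahl}
and Kawamata \cite{Kaw}. Gluing data and the direct images in
Lemma~\ref{local} are standard tools. The blow--up of a surface at a
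smooth point of a curve is studied in \cite[\S4]{PP}. For plane curves
it is known that a deformed center is unique exactly when there are at
least two distinct tangents (\cite[Prop.~1.9]{Wahl}, see also
\cite{Mar}); this underlies our non--degeneracy condition and
Example~\ref{ex:cusp}. The recursion in Section~\ref{sec:ideal} is a
sheaf version of the one found for plane curve germs by de Jong
\cite[\S4]{dJ}. The device of moving a center back by a vector field
appears both there and in \cite{CvS}.

\section{Infinitesimal deformations}
\label{sec:id}

Deformations are flat over $\CC[\epsilon]$, $\epsilon^2=0$, and their
isomorphisms induce the identity on the closed fiber. We write
$V[\epsilon]=V\times\spec\CC[\epsilon]$. For a smooth variety $V$ we
use two textbook facts (\cite[\S\S1.2, 3.2]{Ser}).
\begin{itemize}
\item[(A)] The automorphisms of $V[\epsilon]$ are the maps
  $1+\epsilon v$, $v\in H^0\mt_V$. If $H^1\mt_V=0$, every deformation
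  of $V$ is isomorphic to $V[\epsilon]$.
\item[(B)] The deformations of a closed subscheme $Z$ inside
  $V[\epsilon]$ correspond to the sections of $\mn_{Z|V}$, and
  $1+\epsilon v$ acts on them by adding the normal component of $v$.
\end{itemize}
If $V$ is affine and $Z$ is smooth, then $H^0\mt_V\to H^0\mn_{Z|V}$ is
onto. In this case (B) gives:
\begin{itemize}
\item[(C)] Every deformation of $Z$ inside $V[\epsilon]$ is obtained
  from $Z[\epsilon]$ by some $1+\epsilon v$. This automorphism
  preserves $Z[\epsilon]$ iff $v$ is tangent to $Z$.
\end{itemize}

Let $D$ be an effective divisor, with local equation $f$, on a smooth
variety $Y$. We regard $\mn_{D|Y}=\mo_Y(D)/\mo_Y$ as a sheaf of
rational functions modulo regular ones. In (B) the section $h=g/f$
corresponds to the divisor $f+\epsilon g=0$, and the normal component
is
\[\delta:\mt_Y\lra\mn_{D|Y},\qquad \delta v=v(f)/f.\]
The kernel of $\delta$ is $\mt_Y(\log D)$.

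Take any open cover $\{U_a\}$ of $Y$ with $H^1\mt_{U_a}=0$. By (A) and
(B), the deformations $D'\subset Y'$ of $D\subset Y$ are described by
\emph{gluing data}: vector fields $v_{ab}$ on $U_a\cap U_b$ and
sections $h_a$ of $\mn_{D|Y}$ on $U_a$ such that
\begin{equation}\label{glue}
  v_{ab}+v_{bc}=v_{ac},\qquad h_a-h_b=\delta v_{ab}.
\end{equation}
An isomorphism from $(v,h)$ to $(\bar v,\bar h)$ is a family of vector
fields $w_a$ on $U_a$ such that
\begin{equation}\label{iso}
  \bar v_{ab}=v_{ab}+w_a-w_b,\qquad \bar h_a=h_a+\delta w_a.
\end{equation}

\begin{prop}\label{smooth}
If $D$ is smooth, the isomorphism classes of deformations of
$D\subset Y$ form the space $H^1(\mt_Y(\log D))$.
\end{prop}

\begin{proof}
Take the $U_a$ affine. As $\delta$ is onto, \eqref{iso} allows us to
make all $h_a$ zero. Then \eqref{glue} and \eqref{iso} define the
\v Cech cocycles and coboundaries of $\ker\delta$.
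\end{proof}

\section{Deformations of a blow--up}
\label{sec:bl}

Let $\sigma:\tilde Y\to Y$ be the blow--up of a smooth subvariety $C$
of codimension $r\ge2$, with ideal sheaf $\mi$ and exceptional divisor
$E$. Fix $m\ge0$ such that $D^\ast=\sigma^\ast D-mE$ is effective, so
that $f\in\mi^m$. Here $D^\ast$ may be singular. We use the standard
formulas (see \cite[Lem.~4.3.16]{Laz} and its proof)
\begin{equation}\label{std}
  \sigma_\ast\mo_{\tilde Y}(-kE)=\mi^k\quad(k\ge0),\qquad
  R^1\sigma_\ast\mo_{\tilde Y}=0.
\end{equation}
Rational functions and rational vector fields on $\tilde Y$ are
identified with those on $Y$.

\begin{lemma}\label{local}
Let $U\subset Y$ be an affine open set and $\tilde U=\sigma^{-1}U$.
\begin{itemize}
\item[(a)] The vector fields on $\tilde U$ are the vector fields on
  $U$ tangent to $C$, and $H^1\mt_{\tilde U}=0$.
\item[(b)] $H^0(\tilde U,\mn_{D^\ast|\tilde Y})=H^0(U,\mi^m\mn_{D|Y})$.
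\item[(c)] These identifications commute with $\delta$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $\mathcal Q=(\sigma|_E)^\ast\mn_{C|Y}/\mo_E(-1)$. The
differential of $\sigma$ gives an exact sequence
(cf.\ \cite[Lem.~15.4]{Ful})
\[0\lra\mt_{\tilde Y}\lra\sigma^\ast\mt_Y\lra\mathcal Q\lra0.\]
Indeed, let $C=\{x_1=\dots=x_r=0\}$ in local coordinates. In the chart
$x_j=x_1y_j$ ($2\le j\le r$), the image of $\mt_{\tilde Y}$ has the
basis $\partial_1+\sum y_j\partial_j$, $x_1\partial_j$
($2\le j\le r$), $\partial_k$ ($k>r$), where
$\partial_j=\partial/\partial x_j$.

Since $\mo(-1)$ has no cohomology on $\PP^{r-1}$, we have
$\sigma_\ast\mathcal Q=\mn_{C|Y}$. By \eqref{std} and the projection
formula, the cohomology sequence on $\tilde U$ reads
\[0\lra H^0\mt_{\tilde U}\lra H^0\mt_U\lra H^0(U,\mn_{C|Y})\lra
  H^1\mt_{\tilde U}\lra0.\]
The middle map takes the normal component, so it is onto.

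(b) By \eqref{std} both sides equal
$H^0(U,\mi^m\mo_Y(D))/H^0(U,\mo_Y)$.

(c) Locally $E$ has an equation $e\in\mi$, and $D^\ast$ has the
equation $f/e^m$. The two values of $\delta v$ differ by $m\,v(e)/e$,
which is regular because $v(\mi)\subset\mi$.
\end{proof}

By a \emph{triple} we mean a deformation $Y'$ of $Y$ together with
deformations $D',C'\subset Y'$ of $D,C$ such that $D'$ has
multiplicity at least $m$ along $C'$, i.e.\
$\mi(D')\subset\mi(C')^m$. Let $\sigma':\tilde Y'\to Y'$ be the
blow--up of $C'$, with exceptional divisor $E'$. We call the pair
$(\sigma')^\ast D'-mE'\subset\tilde Y'$ the \emph{blow--up of the
triple}.

\begin{prop}\label{step}
Blowing up is an equivalence between triples and deformations of
$D^\ast\subset\tilde Y$. That is, it is bijective on isomorphism
classes and on the isomorphisms between any two objects.
\end{prop}

\begin{proof}
Cover $Y$ by affine open sets $U_a$. By (A) and (C) we can trivialize
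a triple over each $U_a$ so that $C'$ becomes $C[\epsilon]$. The
multiplicity condition on $f+\epsilon g$ then says $g\in\mi^m$. Hence
triples and their isomorphisms are described by the solutions of
\eqref{glue} and \eqref{iso} with
\[v_{ab},\,w_a\ \text{ tangent to }C,\qquad
  h_a\in H^0(U_a,\mi^m\mn_{D|Y}).\]
By Lemma~\ref{local} these are exactly the gluing data and the
isomorphisms for $D^\ast\subset\tilde Y$ on the cover
$\{\tilde U_a\}$, and this cover satisfies $H^1\mt_{\tilde U_a}=0$.

This correspondence is given by blowing up. Indeed, the blow--up of
$U_a[\epsilon]$ along $C[\epsilon]$ is $\tilde U_a[\epsilon]$. An
automorphism $1+\epsilon v$ preserving $C[\epsilon]$ lifts to
$1+\epsilon v$, as one sees away from $E$. Finally, dividing
$f+\epsilon g$ by $e^m$ does not change $h=g/f$.
\end{proof}

\section{Equisingular deformations}
\label{sec:ed}

We pass to a sequence of blow--ups. Put $Y_0=Y$ and $D_0^\ast=D$. For
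$0\le i<n$ let $\sigma_i:Y_{i+1}\to Y_i$ be the blow--up of a smooth
irreducible subvariety $C_i$ of codimension at least two, with
exceptional divisor $E_i$. Let $m_i\ge0$ be such that
$D^\ast_{i+1}=\sigma_i^\ast D_i^\ast-m_iE_i$ is effective. From now on
$\tilde Y=Y_n$, and $D^\ast=D_n^\ast$ is assumed to be smooth.

\begin{definition}
A \emph{simultaneous resolution} of a deformation $D_0'\subset Y_0'$
of $D\subset Y$ is a sequence of deformations $C_i'\subset Y_i'$ of
the centers, $0\le i<n$, such that $D_i'$ has multiplicity at least
$m_i$ along $C_i'$. Here $D_{i+1}'\subset Y_{i+1}'$ denotes the
blow--up of the triple $(Y_i',D_i',C_i')$. An \emph{equisingular
deformation} is a deformation of $D\subset Y$ together with a
simultaneous resolution. Isomorphisms are required to respect the
successive centers.
\end{definition}

\begin{theorem}[Cynk--van Straten]\label{main}
The map that sends an equisingular deformation to $D_n'\subset Y_n'$
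is a linear isomorphism from the space of isomorphism classes of
equisingular deformations of $D\subset Y$ onto $\hlog$.
\end{theorem}

\begin{proof}
For $n=0$ this is Proposition~\ref{smooth}. For $n>0$, an equisingular
deformation of $D\subset Y$ is a triple $(Y_0',D_0',C_0')$ together
with a simultaneous resolution of its blow--up. By
Proposition~\ref{step} this is equivalent to an equisingular
deformation of $D_1^\ast\subset Y_1$. So the map is bijective by
induction on $n$.

As usual, the linear structure on first order deformations is defined
by functoriality in the base rings $\CC\oplus W$, where $W$ is a
finite dimensional vector space and $W^2=0$. Our argument applies to
these rings unchanged (tensor $v$, $h$, $w$ with $W$) and is natural
in $W$. Hence the bijection is linear.
\end{proof}

\begin{remark}
Forgetting the centers therefore maps $\hlog$ onto the space of those
deformations of $D\subset Y$ which \emph{admit} a simultaneous
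resolution. For complete $Y$ these spaces have finite dimension, so
they are isomorphic only when this map is injective.
Theorem~\ref{ideal}(a) gives a sufficient condition.
\end{remark}

\section{The equisingular ideal}
\label{sec:ideal}

We now express $\hlog$ through a sheaf on $Y$. Write
$\mn_i=\mn_{D_i^\ast|Y_i}$ and $\mj_i=\delta(\mt_{Y_i})\subset\mn_i$.
By Lemma~\ref{local},
$\sigma_{i\ast}\mn_{i+1}=\mi(C_i)^{m_i}\mn_i\subset\mn_i$. We define
coherent sheaves $\me_i$ on $Y_i$, with maps
$\iota:\mt_{Y_i}\to\me_i$ and $\rho:\me_i\to\mn_i$ satisfying
$\rho\iota=\delta$. Start from $\me_n=\mn_n$, $\iota=\delta$,
$\rho=\mathrm{id}$, and put
\begin{gather*}
  \me_i=\bigl(\mt_{Y_i}\oplus\sigma_{i\ast}\me_{i+1}\bigr)\big/
  \{(w,-\iota w): w\text{ tangent to }C_i\},\\
  \iota v=(v,0),\qquad\rho(v,s)=\delta v+\rho s.
\end{gather*}

\begin{lemma}\label{sheaf}
The sections of $\me_i$ over an open set $U$ correspond to the
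deformations of $D_i^\ast\cap U$ inside $U[\epsilon]$ equipped with a
simultaneous resolution $C_i',\dots,C_{n-1}'$. The automorphism
$1+\epsilon v$ acts by adding $\iota v$, and $\rho$ forgets the
centers.
\end{lemma}

\begin{proof}
For $i=n$ this is (B). Let $i<n$. Both sides are sheaves, so we may
take $U$ affine. By Lemma~\ref{local}(b) and descending induction, the
objects with $C_i'=C_i[\epsilon]$ are the sections $s$ of
$\sigma_{i\ast}\me_{i+1}$. By (C) every object is obtained from such
an $s$ by some $1+\epsilon v$. The pairs $(v,s)$ and $(v+w,\bar s)$
give the same object iff $w$ is tangent to $C_i$ and
$\bar s=s-\iota w$.
\end{proof}

The correspondence is linear for the reason given in the proof of
Theorem~\ref{main}. That theorem, Lemma~\ref{sheaf} and (A) now give

\begin{theorem}\label{rigid}
If $H^1\mt_Y=0$, then $\hlog\cong H^0\me_0/\iota(H^0\mt_Y)$.
\end{theorem}

To turn $\me_0$ into an ideal we need $\rho$ to be injective. Let
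$\mu_i\ge m_i$ be the multiplicity of $D_i^\ast$ along $C_i$. The next
lemma says that an equisingular deformation preserves this full
multiplicity. In particular $C_i\subset D_i^\ast$ implies
$C_i'\subset D_i'$, even if $m_i=0$.

\begin{lemma}\label{fullmult}
$\rho(\sigma_{i\ast}\me_{i+1})\subset\mi(C_i)^{\mu_i}\mn_i$.
\end{lemma}

\begin{proof}
Each $D_i^\ast$ is reduced, because $D^\ast$ is. Let
$\mathcal S_i\subset\mn_i$ be the sum of the sheaves $\mn_{Z|Y_i}$
over the components $Z$ of $D_i^\ast$. The sum is direct, since its
terms have poles on different divisors. It contains $\mj_i$ by the
Leibniz rule. The components of $D^\ast_{i+1}$ are the strict
transforms of the $Z$ and possibly $E_i$, and
$\sigma_{i\ast}\mn_{E_i|Y_{i+1}}=\sigma_{i\ast}\mo_{E_i}(-1)=0$.
Lemma~\ref{local}(b), applied to each $Z$, therefore gives
\[\sigma_{i\ast}\mathcal S_{i+1}
  =\bigoplus_Z\mi(C_i)^{\mult_{C_i}Z}\mn_{Z|Y_i}
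  \subset\mathcal S_i\cap\mi(C_i)^{\mu_i}\mn_i.\]
Since $\mathcal S_n=\mn_n$, descending induction shows that
$\rho(\me_i)\subset\mathcal S_i$ for all $i$, and the lemma follows.
\end{proof}

The leading term of a local equation of $D_i^\ast$ is a form of degree
$\mu_i$ on the fibers of $\mn_{C_i|Y_i}$. Call $C_i$
\emph{non--degenerate} if on a general fiber the partial derivatives
of this form are linearly independent. Ordinary multiple points are
non--degenerate. So is every center that is cut out, at its general
point, by the equations of smooth components of $D_i^\ast$.

\begin{theorem}\label{ideal}
Assume that all centers are non--degenerate.
\begin{itemize}
\item[(a)] A deformation of $D\subset Y$ has at most one simultaneous
  resolution. Hence $\hlog$ is isomorphic to the space of deformations
  of $D\subset Y$ which admit one.
\item[(b)] The map $\rho$ identifies $\me_0$ with the subsheaf
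  \[\mj_0+\sigma_{0\ast}\bigl(\mj_1+\sigma_{1\ast}\bigl(\cdots
    (\mj_{n-1}+\mi(C_{n-1})^{m_{n-1}}\mn_{n-1})\cdots\bigr)\bigr)
    \subset\mn_{D|Y}.\]
\item[(c)] Let $Y=\PP^N$, $N\ge2$, and let $D=\{F=0\}$ have degree $d$
  and Jacobian ideal $\mathrm J_F$. Write the sheaf in
  \textup{(b)} as $\mi_{\mathrm{eq}}\mn_{D|Y}$ with
  $\mi(D)\subset\mi_{\mathrm{eq}}\subset\mo_Y$, and let $\ieq$ be the
  saturated homogeneous ideal of $\mi_{\mathrm{eq}}$. Then
  \[\hlog\cong(\ieq/\mathrm J_F)_d.\]
\end{itemize}
\end{theorem}

\begin{proof}
We show by descending induction that $\rho$ is injective on $\me_i$.
Let $\rho(v,s)=0$, and let $f$ be a local equation of $D_i^\ast$. By
Lemma~\ref{fullmult}, $v(f)\in\mi(C_i)^{\mu_i}$. So the derivative of
the leading form of $f$ along the normal component of $v$ is zero. By
non--degeneracy this component vanishes at general points of $C_i$,
hence everywhere. Thus $(v,s)=(0,s+\iota v)$ in $\me_i$, and
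$s+\iota v=0$ because $\rho$ is injective on $\me_{i+1}$.

Now (b) follows from the definition of $\me_i$. Part (a) follows from
Lemma~\ref{sheaf} and Theorem~\ref{main}, since every deformation of
$Y$ is locally trivial. In (c) the sections of $\mn_{D|Y}$ are the
fractions $G/F$, $\deg G=d$, modulo constants. Hence
$H^0\me_0=(\ieq)_d/\CC F$ and $\delta(H^0\mt_Y)=(\mathrm J_F)_d/\CC F$,
and we apply Theorem~\ref{rigid}.
\end{proof}

\begin{remark}
In place of the nested sum in (b), \cite[Thm.~4.4]{CvS} uses the
intersection
\begin{equation}\label{printed}
  \bigcap_i\bigl(\tau_{i\ast}(\mi(C_i)^{m_i})\,\mn_{D|Y}
  +\tau_{i\ast}\mj_i\bigr),
\end{equation}
where $\tau_i:Y_i\to Y$ is the projection. The two agree if the
centers have disjoint images in $Y$. In that case both equal
$\mj_0+\mi(C_i)^{m_i}\mn_{D|Y}$ near $C_i$ and $\mn_{D|Y}$ elsewhere.
\end{remark}

\section{Double sextics}

We finish with the two examples announced in the introduction. In both
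of them $D=\{F=0\}\subset\PP^2$ is a sextic whose only singular point
is $p=(0:0:1)$, with ideal $\mathfrak m=(x,y)$. In both, the
derivatives $F_x,F_y,F_z$ satisfy no relation with linear
coefficients, as one sees from the monomials divisible by $x^5$ or
$y^5$. Hence $\dim(\mathrm J_F)_6=9$, and $\delta$ is injective on
$H^0\mt_{\PP^2}$.

\begin{example}\label{ex:cusp}
Let $F=y^2z^4+x^3z^3+x^6+y^6$. The cusp $p$ is resolved by one
blow--up with $m_0=2$. We have $h^0\mt_{\tilde Y}=6$,
$h^1\mt_{\tilde Y}=0$ and $h^0\mn_{D^\ast|\tilde Y}=28-3-1=24$. The
cohomology sequence of $\delta$ gives
\[\dim\hlog=24-6=18.\]
On the other hand, $F+\epsilon G$ admits a simultaneous resolution iff
near $p$ the form $G$ lies in $\mathfrak m^2+(F_x,F_y)=(x^2,y)$. Up to
isomorphism these deformations form a space of dimension $28-2-9=17$.
The formulas of \cite[Thms.~4.4, 4.5]{CvS} also give $17$. The missing
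direction keeps $D$ fixed and moves the center to $(\epsilon,0)$,
which is allowed because $x^3=(x-\epsilon)^2(x+2\epsilon)$.
\end{example}

\begin{example}\label{ex:triple}
Let $F=(x^3+y^3)z^3+x^6+y^6$. Blow up $p$ with $m_0=2$, so that $E_0$
becomes a component of $D_1^\ast$. Then blow up the three nodes of
$D_1^\ast$ with $m_i=2$. All centers are non--degenerate. Near $p$ the
Jacobian ideal is $(x^2,y^2)$, which contains $\mathfrak m^3$. So
$\me_0=\mj_0$ by Lemma~\ref{fullmult}, and Theorem~\ref{ideal} gives
\[\dim\hlog=28-4-9=15.\]
Every term of \eqref{printed} contains $\mathfrak m^2\mn_{D|Y}$, and
the first term equals it. The intersection would therefore give
$28-3-9=16$, so it cannot replace the nested sum even for
non--degenerate centers.
\end{example}

\end{document}
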